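\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cR}{{\cal R}}
\begin{document}

\title{Transaction costs with many assets:\\ the price of diversification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the optimal growth rate of a portfolio of $n$ assets with a bid--ask spread $\gamma$, which need not be small. A fictitious interest rate splits the problem into $n$ single asset problems. This gives an explicit upper bound, and we prove that the bound is asymptotically exact for diversified portfolios. For identical assets we determine the loss due to costs as $n\to\infty$, uniformly in $\gamma$, and a barrier rule which attains it. The usual $\gamma^{2/3}$ law holds only for $n\gamma\ll1$. At a fixed spread diversification works at speed $1/\ln n$ instead of $1/n$, whatever the correlations.
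\end{abstract}

\section{Introduction}

A speculator who maximizes the growth rate of his capital~\cite{Kelly} has to keep rebalancing his portfolio, and each trade costs him the bid--ask spread. For a bank account and one lognormal asset the problem was solved by Taksar, Klass and Assaf~\cite{TKA}. Baviera~\cite{Baviera} mapped it into a problem without costs, by valuing the asset at the price of the last trade. He obtained the growth rate $\sigma^2ab/2$, where $a$ and $b$ are the fractions of capital at which one buys and sells. The continuous version of such a value is now called a shadow price~\cite{KMK,GMS}.

With several assets much less can be computed. The growth rate solves a free boundary problem in $n$ dimensions, which has been treated numerically for two assets~\cite{AST}. Recent work establishes the regularity of such problems~\cite{ChenQian} and describes the optimal policy for two assets and power utility~\cite{JKO}, but gives no formula for the rate. Expansions for small costs at fixed $n$ lead to another free boundary problem~\cite{PST}. For exponential utility independent assets decouple~\cite{Liu,GMK}, but this fails for the logarithm~\cite{GMK}.

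Two earlier papers on large $n$ are close to ours. Marsili, Maslov and Zhang~\cite{MMZ} analyze a prescribed linear redistribution among identical assets. Without costs, they find that its growth rate approaches the mean return as a power of $1/n$. Emschwiller, Petit and Bouchaud~\cite{EPB} propose a mean-field reduction to one asset in a different model, with predictors and position limits, and conjecture that it becomes exact.

Here we solve the growth problem in the limit of many assets, optimizing over all strategies. For $n$ independent assets with logarithmic drift $\mu$ and volatility $\sigma$ the answer is
\begin{equation}\label{main}
\lambda=\mu+\frac{\sigma^2}{2}\,\frac{1-1/n}{1+\cR},\qquad
\cR\sim\frac1n\min_{\Delta>0}\left[\frac{n\gamma}{\Delta}
+\frac{\sinh^2(\Delta/2)}{(\Delta/2)^2}-1\right],
\end{equation}
uniformly in $0<\gamma\le1$, while $\cR\sim\gamma/\ln n$ uniformly in $\gamma\geq 1$. It follows from explicit bounds on both sides, valid for every $n\ge3$. We also obtain the formula for assets with different parameters, and we show that the law $1/\ln n$ is not an effect of independence. To our knowledge these results are new.

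Some of the tools are borrowed. The single asset shadow price is that of~\cite{GMS}, and multiplying single asset dual solutions is the mechanism behind the decoupling in~\cite{Liu,GMK}. We value the portfolio by a power mean, which is Fernholz's diversity function~\cite{Fernholz}. Trading so as to conserve such a function is what constant function market makers do (see~\cite{LTW} for their growth rate with two assets). The new step is a family of further quantities which the trades conserve. They control the distribution of the $n$ interacting holdings.

Section {\bf 2} states the problem, and section {\bf 3} recalls the two solved cases. Section {\bf 4} contains the upper bound, the trading rule and the three asymptotic results. Section {\bf 5} is a summary. Appendix {\bf A} proves the estimate on the holdings, and appendices {\bf B}, {\bf C} and {\bf D} complete the proofs of the asymptotic results.

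\section{The model}

The bank account pays no interest, which is only a choice of units. The bid prices of the assets are
\[
S^i_t=\exp(\mu_it+\sigma_0B^0_t+\sigma_iB^i_t),\qquad i=1,\dots,n,
\]
and the ask prices are $e^{\gamma_i}S^i_t$. Here $\sigma_i,\gamma_i>0$, and $B^0,\dots,B^n$ are independent Wiener processes. The common factor may be absent ($\sigma_0=0$). We write
\[
\alpha_i=\mu_i+\sigma_i^2/2 .
\]

Let $x^0$ be the money in the bank and $x^i$ the bid value of the holding in asset $i$. A strategy consists of adapted, right-continuous, non-decreasing processes: the purchases $L^i$, the sales $M^i$ and the discarded money $C$. Then
\begin{equation}\label{dyn}
dx^i=x^i\frac{dS^i}{S^i}+dL^i-dM^i,\qquad
dx^0=\sum_i(dM^i-e^{\gamma_i}dL^i)-dC .
\end{equation}
The speculator starts with a unit of money. As in~\cite{Baviera} he neither borrows nor sells short, so all holdings are non-negative. His capital is $W=x^0+\sum_ix^i$ and the optimal growth rate is
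\[
\lambda=\sup_{\rm strategies}\ \liminf_{T\to\infty}\frac1T\,\E\ln W_T .
\]
It does not depend on the initial portfolio. For a bounded process $f$ we put $\langle f\rangle=\limsup_T T^{-1}\E\int_0^Tf\,dt$.

\begin{lemma}\label{mono}
$\lambda$ does not increase if $\gamma_i$ is raised, if $\alpha_i$ is lowered, or if $\sigma_i$ is raised at fixed $\alpha_i$.
\end{lemma}

\begin{proof}
In the first two cases the better market imitates the worse one by discarding money. In the third, the return in the worse market is $dS^i/S^i+\tau\,d\hat B$, with $\hat B$ an independent Wiener process. Take a strategy there. Since the holdings lie between $0$ and $W$, the variable $\sup_{t\le T}W_t$ has finite moments. Summing~(\ref{dyn}) and using $\gamma_j>0$ shows that $L^j,C$, and hence $M^j$, are integrable. Now take conditional expectations in~(\ref{dyn}) given the paths of $B^0,\dots,B^n$. The integral in $d\hat B$ disappears, while positivity and monotonicity are kept. This is a strategy in the better market, and by Jensen's inequality its $\E\ln W_T$ is at least as large.
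\end{proof}

\section{Absence of costs and the single asset}

We call the assets \emph{identical} if $\mu_i,\sigma_i,\gamma_i$ equal $\mu,\sigma,\gamma$ for all $i$, with $\mu\ge\sigma_0^2/2$. The last condition makes the bank unattractive. Without costs, for $n\geq2$, equal weights are then optimal and give
\[
\lambda^*=\mu+\frac{\sigma^2}{2}\Big(1-\frac1n\Big),
\]
whereas a speculator who never trades obtains $\mu$.

Consider next one asset, with $\sigma_0=0$, and a bank which pays a rate $\nu$, where $0<\alpha-\nu<\sigma^2$. For $0<a\le b<1$ put $\theta=1-a-b$ and
\begin{equation}\label{Gamma}
\Gamma(a,b)=\int_a^b\left[\frac{1}{\theta l+ab}-\frac1{l(1-l)}\right]dl .
\end{equation}
The integrand is non-negative, because $\theta l+ab>0$ on $[0,1]$ and
\begin{equation}\label{quad}
l(1-l)-(\theta l+ab)=(l-a)(b-l).
\end{equation}
At fixed $a+b$, the function $\Gamma$ increases strictly from $0$ to $\infty$ as $ab$ decreases. So the equations
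\begin{equation}\label{ab}
a+b=\frac{2(\alpha-\nu)}{\sigma^2},\qquad \Gamma(a,b)=\gamma
\end{equation}
have a unique solution, continuous in $\nu$. They are equivalent to the barrier equation of~\cite{Baviera}, and the optimal growth rate is $\nu+\sigma^2ab/2$. For $\nu\ge\alpha$ we set $a=b=0$.

We shall need a bound on $\Gamma$. For $\theta>0$ integration gives
\begin{equation}\label{Gexp}
\Gamma=\frac1\theta\ln\frac{b(1-b)}{a(1-a)}-\ln\frac{b(1-a)}{a(1-b)}
=\frac{J(a,b)-J(1-b,1-a)}{\theta},
\end{equation}
where $J(a,b)=(a+b)\ln(b/a)-2(b-a)$. This function is homogeneous of degree one, and it is non-negative for $a\leq b$. Hence
\begin{equation}\label{GJ}
\Gamma(a,b)\le J(a,b)/\theta .
\end{equation}

\section{The relative value approach for many assets}

\subsection{An exact bound}

The assets compete for the same capital. We replace this competition by a fictitious rate $\nu$. Call $\nu$ \emph{admissible} if $\nu\ge\sigma_0^2/2$ and $\nu>\alpha_i-\sigma_i^2$ for all $i$. Let $a_i,b_i$ be the solution of~(\ref{ab}) for asset $i$.

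\begin{theorem}\label{upper}
For every $n$ and every admissible $\nu$,
\[
\lambda\le\Lambda(\nu)\equiv\nu+\frac12\sum_{i=1}^n\sigma_i^2a_ib_i .
\]
\end{theorem}

For $n=1$ and $\sigma_0=\nu=0$ the right-hand side is the solution of~\cite{TKA,Baviera}.

\begin{proof}
Write $S^i=Ne^{X^i}$, with $N_t=e^{\nu t+\sigma_0B^0_t}$ and $X^i_t=(\mu_i-\nu)t+\sigma_iB^i_t$.

Take an asset with $\alpha_i>\nu$ and drop the index. Then $X$ has drift $-\theta\sigma^2/2$. Let $l:[0,D]\to[a,b]$ solve $l'=\theta l+ab$, with $l(0)=a$ and $l(D)=b$, and put $s=l'/[l(1-l)]$. From~(\ref{Gamma})--(\ref{ab}),
\[
0<s\le1,\quad s(0)=s(D)=1,\quad \int_0^D(1-s)\,dy=\gamma,\quad
s'=\theta s-(1-2l)s^2 .
\]
Let $Y$ be the process $X$ reflected in $[0,D]$, and define
\[
\hat S=\exp\Big(X+\int_Y^D(1-s)\,dy\Big)\in[e^X,e^{X+\gamma}] .
\]
The reflection terms vanish in It\^o's formula, since $s=1$ at both ends. With $s$ and $l$ evaluated at $Y$ we get
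\[
d\hat S/\hat S=\sigma^2s^2l\,dt+\sigma s\,dB .
\]
So if $dZ/Z=-\sigma sl\,dB$ and $Z_0=1$, both $Z$ and $Z\hat S$ are martingales. Let $\chi$ be a primitive of $l(s-1)$. Then $\chi'$ vanishes at both ends and $\chi''-\theta\chi'=s^2l^2-ab$. Therefore
\begin{equation}\label{entropy}
-\E\ln Z_T=\frac{\sigma^2}2\,\E\int_0^Ts^2l^2\,dt=\frac{\sigma^2}2ab\,T+O(1).
\end{equation}
For an asset with $\alpha_i\le\nu$ take $Z=1$ and $\hat S=e^X$, which is a supermartingale.

Put $G=N^{-1}\prod_iZ^i$. By independence each $GN\hat S^i$ is a supermartingale. So is $G$, because $\nu\ge\sigma_0^2/2$. Let $\hat W\ge W$ be the capital valued at the prices $N\hat S^i$. These prices lie between bid and ask, so no trade increases $\hat W$. Integration by parts shows that $G\hat W$ is a non-negative local supermartingale, whence $\E[G_TW_T]\le1$. By Jensen's inequality $\E\ln W_T\le-\E\ln G_T$, and~(\ref{entropy}) concludes the proof.
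\end{proof}

\subsection{A feasible trading rule}\label{rule}

The $n$ single asset strategies cannot simply be run side by side, because sales and purchases would not balance. We use instead a rule in which each sale pays for a purchase.

Consider assets with positive continuous It\^o prices $P^j$. Suppose that each can be sold for at least $P^j$ and bought for at most $e^\gamma P^j$, and let $x^j$ be the holdings valued at these prices. Choose weights $w_j>0$ with sum $1$, a barrier $\Delta>0$ and a step $0<\delta\le\Delta/2$. Define
\[
p=\frac{\Delta-\delta}{\Delta-\delta+\gamma},\quad
\xi_j=\Big(\frac{x^j}{w_j}\Big)^p,\quad
U=\Big(\sum_jw_j\xi_j\Big)^{1/p},\quad
q_j=\frac{w_j\xi_j}{U^p}.
\]
The power mean $U\le\sum_jx^j$ is our relative value of the portfolio.

The speculator starts with equal $\xi_j$ and waits until $\max\xi/\min\xi=e^\Delta$. He then replaces every $\xi_j$ by the nearest point of the interval $[A,Ae^{\Delta-\delta}]$, where $A$ is chosen to leave $U$ unchanged. By continuity such an $A$ exists between $\min\xi$ and $e^\delta\min\xi$. There are finitely many trades in finite time.

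The rule is self-financing. Indeed $dx^j=p^{-1}\xi_j^{1/p-1}w_j\,d\xi_j$. Let $M$ be the amount of $\sum w_j\xi_j$ which is moved. The sales yield at least
\[
\frac Mp\,(Ae^{\Delta-\delta})^{1/p-1}=\frac Mp\,e^\gamma A^{1/p-1},
\]
and the purchases cost at most this much. Any surplus is discarded.

Thus $U$ is continuous and does not feel the costs. If $C$ is the covariance rate of the $\ln P^j$, It\^o's formula gives
\begin{equation}\label{master}
d\ln U=\sum_jq_j\,d\ln P^j+\frac p2\Big(\sum_jq_jC_{jj}-q\cdot Cq\Big)dt .
\end{equation}
For identical assets and $w_j=1/n$, the drift of $\ln U$ is
\begin{equation}\label{drift}
\mu+\frac{p\sigma^2}2(1-H),\qquad H=\sum_jq_j^2 .
\end{equation}
It remains to estimate $H$. Put
\[
h(\Delta)=\frac{\sinh^2(\Delta/2)}{(\Delta/2)^2},\qquad
\rho(\Delta)=\frac6{\sqrt n}\sinh\frac\Delta2\,\ln\Big(1+\frac\Delta{2\pi}\Big).
\]

\begin{lemma}\label{mix}
For identical assets and equal weights,
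\[
\limsup_{\delta\to0}\langle H\rangle\le H_\Delta\equiv
\frac1n\min\left\{\cosh^2\frac\Delta2,\ \frac{h(\Delta)}{(1-\rho(\Delta))^2}\right\},
\]
where the second entry is omitted if $\rho(\Delta)\ge1$.
\end{lemma}

The proof is in appendix {\bf A}. Letting $\delta\to0$ in~(\ref{drift}) we obtain
\begin{equation}\label{lower}
\lambda\ge\mu+\frac{\sigma^2}2\,\frac\Delta{\Delta+\gamma}\,(1-H_\Delta).
\end{equation}

\subsection{The solution for identical assets}

We compare what the costs take away with what rebalancing still earns, through the ratio
\[
\cR=\frac{\lambda^*-\lambda}{\lambda-\mu}.
\]
This is the $\cR$ of~(\ref{main}). A relative estimate of $\cR$ gives relative estimates of both its numerator and its denominator. Define
\[
\Phi(\kappa)=\min_{\Delta>0}\Big[\frac\kappa\Delta+h(\Delta)-1\Big].
\]

\begin{theorem}\label{identical}
Consider $n\ge3$ identical assets.

(i) For every $\gamma>0$ and every $\Delta$ with $H_\Delta<1$,
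\begin{equation}\label{sandwich}
\frac{\Phi((n-2)\gamma)}{n-1}\ \le\ \cR\ \le\
\frac\gamma\Delta+\Big(1+\frac\gamma\Delta\Big)\frac{H_\Delta-1/n}{1-H_\Delta}.
\end{equation}

(ii) As $n\to\infty$, uniformly in $0<\gamma\le1$,
\[
\cR=\frac{\Phi(n\gamma)}n\left[1+O\left(\min\Big\{\sqrt{\gamma+1/n},\
\frac{\ln\ln\ln n}{\ln n}\Big\}\right)\right].
\]

(iii) As $n\to\infty$, uniformly in $\gamma\ge1$,
\[
\cR=\frac\gamma{\ln n}\left[1+O\Big(\frac{\ln\ln n}{\ln n}\Big)\right].
\]
The rule of subsection~\ref{rule}, with a suitable $\Delta$ and a small $\delta$, attains (ii) and (iii).
\end{theorem}

\begin{proof}
The right inequality in~(\ref{sandwich}) is a rearrangement of~(\ref{lower}). For the left one put $g=2(\lambda-\mu)/\sigma^2$, so that $1+\cR=(n-1)/(ng)$. Apply Theorem~\ref{upper} with $\nu=\mu+\theta\sigma^2/2$. By the monotonicity of $\Gamma$,
\begin{equation}\label{dual}
g\le\theta+nab\qquad\mbox{whenever }\ \theta=1-a-b>0\ \mbox{ and }\ \Gamma(a,b)\le\gamma .
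\end{equation}

Let $m=n-2$ and $\kappa=m\gamma$. The minimizer $\Delta$ in $\Phi(\kappa)$ is the unique solution of $\Delta^2h'(\Delta)=\kappa$. Put
\[
u=\frac{1-e^{-\Delta}}\Delta,\qquad v=\frac{e^\Delta-1}\Delta .
\]
Direct computation gives
\[
uv=h,\qquad J(u,v)=\Delta^2h'=\kappa,\qquad \Phi(\kappa)=u+v-h-1 .
\]
Choose $a=u/T$ and $b=v/T$, with $T=m+u+v$. Then $\theta=m/T$, and~(\ref{GJ}) gives $\Gamma(a,b)\le\kappa/m=\gamma$. Use~(\ref{dual}) and the inequality $T^2/y\ge2tT-t^2y$, with $t=1/(n-1)$:
\[
\frac1g\ge\frac{T^2}{mT+nh}\ge\frac{n(T-h)}{(n-1)^2}
=\frac{n\,[n-1+\Phi(\kappa)]}{(n-1)^2}.
\]
This proves (i). Parts (ii) and (iii) are deduced in appendix {\bf B}.
\end{proof}

The function $\Phi$ has two regimes:
\[
\Phi(\kappa)\sim(3\kappa/4)^{2/3}\quad(\kappa\to0),\qquad
\Phi(\kappa)\sim\kappa/\ln\kappa\quad(\kappa\to\infty).
\]
The first is the familiar small cost law~\cite{GMS,PST}. It requires $n\gamma\ll1$, and not merely $\gamma\ll1$. For $n\gamma\gg1$ and $\gamma\leq1$ the loss is instead
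\[
\lambda^*-\lambda\sim\frac{\sigma^2\gamma}{2\ln(n\gamma)},
\]
which is much larger than the residual risk term $\sigma^2/2n$. With a spread of one percent, the crossover $n\gamma=1$ is at a hundred assets.

\subsection{Different assets}

We now show that Theorem~\ref{upper} remains sharp when the assets differ. The rate $\nu$ is fixed by asking that the assets absorb all the capital. Define the demand for asset $i$ by
\[
w_i=\frac{a_ib_i\ln(b_i/a_i)}{b_i-a_i}\in[a_i,b_i],
\]
with $w_i=0$ if $\alpha_i\le\nu$. It is continuous in $\nu$. An admissible $\nu$ is called \emph{clearing} if $\sum_iw_i=1$. If $\sigma_0=0$ we also allow $\nu=0$ with $0<\sum_iw_i<1$, the rest being left in the bank. By continuity a clearing rate exists whenever $\sum_iw_i\ge1$ at some admissible rate.

\begin{theorem}\label{hetero}
Consider a sequence of markets with arbitrary drifts, in which $\max\sigma_i/\min\sigma_i$ and $\max\gamma_i/\min\gamma_i$ stay bounded ($1\le i\le n$). Suppose that each has a clearing rate $\nu$, and that
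\[
\varepsilon\equiv\max_i(a_i+b_i)\to0 .
\]
Then
\[
\frac{\max_i\alpha_i-\lambda}{\max_i\alpha_i-\Lambda(\nu)}\to1 .
\]
\end{theorem}

The hypothesis says that no asset is assigned an appreciable fraction of the capital. It can be checked from the single asset equations~(\ref{ab}), and the spreads need not be small. The strategy groups similar assets into funds and applies the rule of subsection~\ref{rule} twice, within the funds and between them. The proof is in appendix {\bf C}.

\subsection{Correlations and memory}

Without costs, negative correlations can remove the risk term altogether. They cannot remove the loss due to the spread. Let $B^1,\dots,B^n$ be Wiener processes in a common filtration, orthogonal to $B^0$. Their instantaneous correlation matrix $c_t$ may now depend on the past in any way.

\begin{theorem}\label{corr}
Fix $\mu,\sigma,\sigma_0$ and $\gamma$, with $\mu\ge\sigma_0^2/2$, and let the $n$ assets have these parameters. As $n\to\infty$, uniformly over all correlation processes,
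\[
\lambda\le\mu+\frac{\sigma^2}2-\frac{\sigma^2\gamma}{2\ln n}
\left[1-O\Big(\frac{\ln\ln n}{\ln n}\Big)\right].
\]
If the eigenvalues of $c_t$ are bounded by constants $K_n=n^{o(1)}$, then
\[
\mu+\frac{\sigma^2}2-\lambda\sim\frac{\sigma^2\gamma}{2\ln n}.
\]
\end{theorem}

The proof is in appendix {\bf D}.

\section{Conclusions}

The single asset solution of~\cite{TKA,Baviera} also governs a large portfolio, once the bank rate is replaced by the rate which clears the speculator's own demand. The resulting formula is always an upper bound, and it is asymptotically exact for diversified portfolios.

For identical assets a simple rule suffices: sell the largest holdings and buy the smallest when their ratio reaches a barrier. The loss is determined by the function $\Phi(n\gamma)$. At a fixed spread it decays only as $1/\ln n$, so halving it requires squaring the number of assets.

We have not found the exact optimum at finite $n$, where we give only bounds. Our sharp results also exclude borrowing and short sales, common factors with unequal loadings, and portfolios which mix cash with a common factor.

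\section*{Appendix A}

We prove Lemma~\ref{mix}. Put $z_j=\ln\xi_j$, so that $q_j=e^{z_j}/\sum_ke^{z_k}$. Between trades, functions of the differences of the $z_j$ evolve with generator $p^2\sigma^2{\cal L}$, where ${\cal L}=\frac12\sum_j\partial_j^2$. For $k\geq1$ define
\[
\omega_k=\frac{2\pi k}\Delta,\qquad F_k=\sum_jq_je^{i\omega_kz_j},\qquad |F_k|\le1 .
\]
Trades move mass between two points at distance almost $\Delta$, where the phases agree. So they almost conserve $F_k$, while the diffusion damps it.

\emph{Step 1: $H$ in terms of the $F_k$.} Let $\bar z=\min_jz_j+\Delta/2$, so that $|z_j-\bar z|\le\Delta/2$. By the inequality between geometric and arithmetic means,
\[
nH=\Big(\sum_jq_je^{z_j-\bar z}\Big)\Big(\sum_jq_je^{\bar z-z_j}\Big)
\le\Big(\sum_jq_j\cosh(z_j-\bar z)\Big)^2 .
\]
This gives $H\le\cosh^2(\Delta/2)/n$ at all times. On $[-\Delta/2,\Delta/2]$ one has the Fourier series
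\[
\cosh y=\sqrt h\,\Big[1+2\sum_{k\ge1}\frac{(-1)^k\cos\omega_ky}{1+\omega_k^2}\Big],
\]
and therefore
\begin{equation}\label{A1}
\sqrt{nH}\le\sqrt h\,\Big[1+2\sum_{k\ge1}\frac{|F_k|}{1+\omega_k^2}\Big].
\end{equation}

\emph{Step 2: between trades.} Drop the index $k$, and put $u_j=(1+i\omega)e^{i\omega z_j}-F$. Then
\[
\partial_jF=q_ju_j,\qquad
\partial_j^2F=(1-2q_j)q_ju_j+i\omega(1+i\omega)q_je^{i\omega z_j}.
\]
Since $\sum_jq_ju_j=i\omega F$, we have $\sum_j\partial_j^2F=(2i\omega-\omega^2)F-2\sum_jq_j^2u_j$. The function $|F|^2$ depends only on the differences of the $z_j$, and
\begin{align}
{\cal L}|F|^2&=-\omega^2|F|^2+\sum_jq_j^2\big(|u_j-F|^2-|F|^2\big)\nonumber\\
&\le-\omega^2|F|^2+9(1+\omega^2)H ,\label{A2}
\end{align}
because $|u_j-F|\le\sqrt{1+\omega^2}+2\le3\sqrt{1+\omega^2}$.

\emph{Step 3: at trades.} Let $m$ be the fraction of $\sum_j\xi_j$ moved by a trade. We have $F=\sum\xi_j^{1+i\omega}/\sum\xi_j$, the denominator is conserved, and $d\xi^{1+i\omega}=(1+i\omega)\xi^{i\omega}d\xi$. During the trade, each $z_j$ which moves stays within $\delta$ of the old minimum or of the old maximum. These two points have the same phase. The amounts bought and sold are equal, so
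\[
|\mbox{jump of }F|\le2\omega\sqrt{1+\omega^2}\;\delta\,m .
\]
Mass is removed above $Ae^{\Delta-\delta}\ge\sum\xi_j/n$ and added below $A$. Hence the trade lowers $H$ by at least $2m(1-e^{-\Delta/2})/n$. Since $0\le H\le1$ and ${\cal L}H$ is bounded, the expected sum of the $m$'s up to time $T$ is $O(1+T)$, uniformly in $\delta\leq\Delta/2$.

\emph{Step 4.} Apply It\^o's formula to the bounded process $|F_k|^2$, divide by $T$ and let $T\to\infty$. Steps 2 and 3 give
\[
\omega_k^2\langle|F_k|^2\rangle\le9(1+\omega_k^2)\langle H\rangle+C_k\delta ,
\]
with $C_k$ independent of $\delta$. Apply Minkowski's inequality for the seminorm $\langle f^2\rangle^{1/2}$ to~(\ref{A1}). Then let $\delta\to0$, using $|F_k|\le1$ for dominated convergence. With $\bar H=\limsup_{\delta\to0}\langle H\rangle$ we find
\[
\sqrt{n\bar H}\le\sqrt h+6\sqrt{h\bar H}\sum_{k\ge1}\frac1{\omega_k\sqrt{1+\omega_k^2}} .
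\]
If $t=\Delta/2\pi$, the last sum is at most
\[
\sqrt2\,t\sum_{k\ge1}\frac t{k(k+t)}\le
\sqrt2\,t\Big[\frac t{1+t}+\ln(1+t)\Big]\le2\sqrt2\,t\ln(1+t).
\]
Finally $t\sqrt h=\sinh(\Delta/2)/\pi$ and $12\sqrt2/\pi<6$. Thus $(1-\rho)\sqrt{n\bar H}\le\sqrt h$, which is the second bound of the lemma.

\section*{Appendix B}

We prove parts (ii) and (iii) of Theorem~\ref{identical}. The symbol $\asymp$ means equality up to absolute constant factors. Let $\kappa=n\gamma$, and let $\Delta_*$ be the minimizer in $\Phi(\kappa)$. From
\[
\kappa=\Delta_*^2h'(\Delta_*)=2\sinh\Delta_*-4(\cosh\Delta_*-1)/\Delta_*
\]
we get $e^{\Delta_*}\asymp1+\kappa$. Also $h\asymp e^\Delta/(1+\Delta)^2$ and $h'/h\asymp\Delta/(1+\Delta)$. Consequently
\begin{equation}\label{B1}
\Phi(\kappa)\ge\frac\kappa{\Delta_*}\asymp h(\Delta_*)\frac{\Delta_*^2}{1+\Delta_*}.
\end{equation}
The function $\Phi$ is concave and vanishes at $0$. So the left side of~(\ref{sandwich}) gives
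\begin{equation}\label{B2}
\cR\ge\frac{n-2}{n-1}\,\frac{\Phi(\kappa)}n ,
\end{equation}
which is the lower estimate in (ii).

\emph{Upper estimate in (ii).} Let $\gamma\le1$ and $\zeta=\gamma+1/n\asymp e^{\Delta_*}/n$. Then $\Delta_*\le\ln n+O(1)$. Since $e^\Delta/(1+\Delta)$ is increasing, $\zeta/(1+\Delta_*)=O(1/\ln n)$.

Suppose first that $\rho(\Delta_*)\le1/2$, and take $\Delta=\Delta_*$. Then $nH_\Delta\le h(1+6\rho)$. Both $H_\Delta$ and $\gamma/\Delta$ are $O(\zeta/(1+\Delta))$. By~(\ref{sandwich}) and~(\ref{B1}),
\[
\frac{n\cR}{\Phi(\kappa)}-1\le O\Big(\frac\zeta{1+\Delta}+\rho\,\frac{1+\Delta}{\Delta^2}\Big).
\]
As $\rho=O(\sqrt\zeta\,\Delta^2/(1+\Delta))$, this is $O(\sqrt\zeta)$. It is also $O(1/\ln n)$. Indeed, if $\Delta\ge\frac12\ln n$ we use $\rho\le1/2$, and otherwise $\sqrt\zeta=O(n^{-1/4})$.

Suppose next that $\rho(\Delta_*)>1/2$. Take $\Delta<\Delta_*$ with $\rho(\Delta)=1/2$, so that
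\[
\Delta=\ln n-2\ln\ln\ln n+O(1).
\]
Now $nH_\Delta\le4h(\Delta_*)=O(\Phi(\kappa)/\Delta_*)$ and $H_\Delta\to0$. Hence
\[
\frac{n\cR}{\Phi(\kappa)}\le\frac{\Delta_*}\Delta+O\Big(\frac1{\Delta_*}\Big)
=1+O\Big(\frac{\ln\ln\ln n}{\ln n}\Big).
\]
In this case $\sqrt\zeta$ is at least of order $1/\ln\ln n$, so the error is also $O(\sqrt\zeta)$.

\emph{Part (iii).} For the upper estimate take $\Delta=\ln n-2\ln\ln n$ in~(\ref{sandwich}), so that $H_\Delta\le(\ln n)^{-2}$. For $1\le\gamma\le\ln^2n$ the lower estimate follows from~(\ref{B1}) and~(\ref{B2}), because $\Delta_*\le\ln n+2\ln\ln n+O(1)$. For $\gamma>\ln^2n$ choose
\[
\theta=\frac{\ln(1+n\ln n)}\gamma,\qquad a=\frac\theta{n\ln n},\qquad b=1-a-\theta .
\]
By~(\ref{Gexp}), $\Gamma(a,b)\le\theta^{-1}\ln[(1-b)/a]=\gamma$. Then~(\ref{dual}) gives $g\le\theta(1+1/\ln n)$, and the claim follows from $1+\cR=(n-1)/(ng)$.

\section*{Appendix C}

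We prove Theorem~\ref{hetero}. Rescale time so that $\min_{i\geq1}\sigma_i=1$. We consider only the assets with $w_i>0$. For them define
\[
\Delta_i=\ln\frac{b_i}{a_i},\qquad k_i=\frac{\gamma_i}{\Delta_i},\qquad
\ell_i=\frac{b_i-a_i}{\Delta_i}.
\]
Then
\begin{equation}\label{C1}
a_ib_i=w_i\ell_i=w_i^2h(\Delta_i),\qquad
\ell_i\le\min\Big\{\frac{a_i+b_i}2,\frac{2\varepsilon}{1+\Delta_i}\Big\}.
\end{equation}
In particular $\sigma_i^2a_ib_i\le w_i(\alpha_i-\nu)$, so that
\[
\max\alpha_i-\Lambda(\nu)\ge(\max\alpha_i-\nu)/2\ge\varepsilon/4 .
\]
By Theorem~\ref{upper} it is therefore enough to prove $\lambda\ge\Lambda(\nu)-o(\varepsilon)$. We fix a small $\eta>0$ and prove $\lambda\ge\Lambda(\nu)-O(\eta\varepsilon)$ eventually, with a constant independent of $\eta$. We may pass to subsequences.

By~(\ref{GJ}), $k_i\le(a_i+b_i-2\ell_i)/(1-\varepsilon)$. For $\varepsilon\le1/2$ this gives
\begin{equation}\label{C2}
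k_i\le2\varepsilon,\qquad
\alpha_i-\frac{\sigma_i^2k_i}2-\nu\ge\sigma_i^2(\ell_i-\varepsilon^2).
\end{equation}

\emph{Classes.} The vectors
\[
\big((\alpha_i-\nu)/\varepsilon,\ k_i/\varepsilon,\ \sigma_i^2,\ \gamma_i/\min_j\gamma_j\big)
\]
lie in a fixed box. Cut it into cubes of side $\eta$, which divides the assets into a bounded number of classes. For a class $I$ let $n_I$ be its size and $w_I=\sum_Iw_i$. Let $\alpha_I,\Delta_I$ be the minima and $\sigma_I,\gamma_I$ the maxima over the class. Then $\gamma_I/\Delta_I\le k_i+O(\eta\varepsilon)$ for every $i\in I$. By Lemma~\ref{mono} we may give all members of $I$ the parameters $\alpha_I,\sigma_I,\gamma_I$.

Assume that all the $w_I$ converge. Discard the classes with $w_I\to0$, whose contribution to $\Lambda(\nu)$ is $o(\varepsilon)$. For the others, the Cauchy--Schwarz inequality and~(\ref{C1}) give
\begin{equation}\label{C3}
w_I^2\,\frac{h(\Delta_I)}{n_I}\le\sum_Iw_i^2h(\Delta_i)=\sum_Ia_ib_i\le\frac{2\varepsilon w_I}{1+\Delta_I}.
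\end{equation}
In particular $n_I\to\infty$.

\emph{Funds.} Run the rule of subsection~\ref{rule} within each class, with equal weights. Take the barrier $\Delta_I$ if $\Delta_I\le\frac12\ln n_I$, and $\Delta_I-2\ln\Delta_I$ otherwise. In both cases the barrier is $(1-o(1))\Delta_I$. For small $\delta$, Lemma~\ref{mix} gives $\langle H_I\rangle\le(1+o(1))h(\Delta_I)/n_I$, by its second bound in the first case and by its first bound in the other.

Let $U_I$ be the relative value of this fund, and put
\[
r_I=\alpha_I-(1-p_I)\sigma_I^2/2,\qquad v_I=\sigma_I^2H_I .
\]
By~(\ref{drift}), the drift of $\ln U_I$ is at least $r_I-v_I/2$. Apart from the common term $\sigma_0B^0$, the martingale parts of the $\ln U_I$ are orthogonal, with variance rates $v_I$. From~(\ref{C2}) and~(\ref{C3}),
\begin{gather}
r_I-\nu\ge\sigma_i^2\ell_i-O(\eta\varepsilon)\quad(i\in I),\label{C4}\\
w_I^2\langle v_I\rangle\le(1+O(\eta))\sum_I\sigma_i^2a_ib_i .\label{C5}
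\end{gather}
Also $r_I-\nu=O(\varepsilon)$ and $\langle v_I\rangle=O(\varepsilon/(1+\Delta_I))$, the latter with a constant depending on $\lim w_I$. Multiplying~(\ref{C4}) by $w_i$ and summing, we get
\begin{equation}\label{C6}
w_I(r_I-\nu)-\frac12w_I^2\langle v_I\rangle\ge\frac12\sum_I\sigma_i^2a_ib_i-O(\eta\varepsilon)w_I .
\end{equation}
If the weight $1-\sum_iw_i$ of the bank has a positive limit, then $\nu=\sigma_0=0$, and we count the bank as one more fund with $r=v=0$.

\emph{Spreads tending to zero.} Suppose that $\bar\gamma=\max\gamma_i\to0$. The bid value of a fund lies between $U_I$ and $e^{\Delta(1/p_I-1)}U_I\le e^{2\bar\gamma}U_I$, where $\Delta$ is its barrier. So the funds are themselves assets, with prices $U_I$ and spread at most $3\bar\gamma$. Apply the rule to them, with barrier $\sqrt{\bar\gamma}$, step $\sqrt{\bar\gamma}/2$ and weights proportional to $w_I$. Then $p\to1$, and $q_I/w_I\to1$ uniformly. By~(\ref{master}) the drift of $\ln U$ is at least
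\[
\nu+\sum_Iq_I(r_I-\nu)-\frac12\sum_Iq_I^2v_I-\frac{1-p}2\sum_Iq_I(1-q_I)v_I .
\]
Averaging and using~(\ref{C6}) gives $\lambda\ge\Lambda(\nu)-O(\eta\varepsilon)$.

\emph{Spreads bounded away from zero.} Now $\Delta_i\ge\gamma_i/2\varepsilon\to\infty$ uniformly. Hence $\Lambda(\nu)=\nu+o(\varepsilon)$ and $\langle v_I\rangle=o(\varepsilon)$. At least one fund has been retained, possibly the bank. By~(\ref{C4}), holding it alone gives $\lambda\ge\nu-O(\eta\varepsilon)$. This completes the proof.

\section*{Appendix D}

We prove Theorem~\ref{corr}. For the lower estimate on $\lambda$ use the rule with equal weights, $\delta=1$ and $\Delta=\ln(n/(K_n\ln^2n))$. Then $q\cdot c\,q\le K_ne^\Delta/n=(\ln n)^{-2}$ and $1-p\sim\gamma/\ln n$. The estimate follows from~(\ref{master}).

For the upper estimate take any strategy. We may add one share which is never traded, so that $X=\sum_{j\ge1}x^j>0$. Define
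\[
\beta=\frac1{n\ln^2n},\qquad 1-p=\frac\gamma{\ln n+3\ln\ln n},
\]
\[
y_j=x^j+\beta X,\qquad V=\Big(\sum_{j\ge1}y_j^p\Big)^{1/p},\qquad q_j=\frac{y_j^p}{V^p}.
\]
We have $X\le V\le n^{1/p-1}(1+n\beta)X$ and $\beta X\le y_j\le V$. Moreover
\[
\frac{\partial V}{\partial x^j}=\Big(\frac V{y_j}\Big)^{1-p}+\beta\sum_k\Big(\frac V{y_k}\Big)^{1-p}.
\]
This derivative is at least $1$. Its logarithm is at most
\[
(1-p)\big(\ln n+2\ln\ln n+O(1)\big)+(\ln n)^{-2},
\]
which is less than $\gamma$ for large $n$. So no trade increases $x^0+V\ge W$.

Measure money in units of $\exp[(\mu+\sigma^2/2)t+\sigma_0B^0_t]$. The asset prices are then martingales of volatility $\sigma$, and the bank has mean return at most $-\sigma^2/2$. Let $C$ be the covariance rate of the returns of the $y_j$. Put $t_j=\beta X/y_j$. The return of $y_j$ is a mixture of the returns of $x^j$ and $X$, with weights $1-t_j$ and $t_j$. The volatility of $X$ is at most $\sigma$. Therefore
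\[
C_{jj}\ge\sigma^2\max(1-2t_j,0)^2\ge\sigma^2(1-4t_j),\qquad Q\equiv q\cdot Cq\le\sigma^2 .
\]
Furthermore
\[
\sum_jq_jt_j=\frac{\beta X\sum_jy_j^{p-1}}{V^p}\le n\beta^p\le\frac{e^\gamma}{\ln^2n}.
\]
In the absence of trades $V$ has mean return $-\frac12(1-p)(\sum_jq_jC_{jj}-Q)$ and variance rate $Q$. Put $f=V/(x^0+V)$. The drift of $\ln(x^0+V)$ is then at most
\[
-(1-f)\frac{\sigma^2}2-f(1-p)\frac{\sigma^2}2(1-4n\beta^p)+\frac Q2\big[f(1-p)-f^2\big],
\]
and this is at most
\[
-(1-p)\frac{\sigma^2}2(1-4n\beta^p)+\frac{\sigma^2}8(1-p)^2 .
\]
The martingale part has bounded volatility, and the logarithm of our unit has drift $\mu+\sigma^2/2$. Taking expectations gives the upper estimate.

\end{document}
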